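\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ed}{\mathrm{e.d.}}

\begin{document}

\title{Uniform bundles on generalised Grassmannians via Weyl orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Li and Li proved that a uniform bundle on a generalised Grassmannian splits if its rank is at most $\ed(\mathrm{VMRT})$. On many of these varieties they showed that the bound is sharp and classified the unsplit uniform bundles of the next rank. We give a short proof of their theorem which uses no earlier classification of uniform bundles, not even on projective space. Its main step shows that the Chern roots of an unsplit uniform bundle of that rank form one Weyl orbit. The same proof gives the classification on every variety for which they showed the bound to be sharp, including the Lagrangian Grassmannians and $F_4/P_1$.
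\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\CC$. By Grothendieck's theorem, the restriction of a vector bundle to a line is a sum of line bundles. The bundle is called \emph{uniform} when the degrees of the summands are the same for all lines. Sato \cite{Sa} proved that uniform bundles of rank less than $n$ on $\PP^n$ split. Splitting results on other rational homogeneous varieties of Picard number one, the \emph{generalised Grassmannians}, were obtained in \cite{Gu,MOS1,Pan,DFG}.

The first rank in which splitting fails is harder. Elencwajg, Hirschowitz and Schneider \cite{EHS} showed that in rank $n$ on $\PP^n$ the only exceptions are the twists of $T_{\PP^n}$ and $\Omega_{\PP^n}$. Guyot \cite{Gu} settled the case of Grassmannians, Fritzsche \cite{Fr} that of the quadric $\QQ^3$, and Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1} that of spinor varieties. Building on these papers, Fang, Li and Li \cite[Theorem 1.1]{FLL} treated generalised Grassmannians of all types. We reprove their theorem in the following form. The notation is explained at the end of this section.

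\begin{theorem}\label{main}
Let $X\neq\PP^1$ be a generalised Grassmannian and put $e=\ed(\mathrm{VMRT})$.

$(1)$ Every uniform bundle on $X$ of rank at most $e$ splits.

$(2)$ If $X$ is in Table \ref{tab}, then $e+1$ is the number $r$ given there, and each bundle $E_\lambda$ listed for $X$ is uniform and unsplit of rank $r$.

$(3)$ If $X$ is in Table \ref{tab}, then every unsplit uniform bundle on $X$ of rank $e+1$ is a twist of one of the listed bundles $E_\lambda$ or of its dual.
\end{theorem}

\begin{small}
\begin{longtable}{|l|l|c|l|}
\hline
$X$ & VMRT & $r$ & $\lambda$\\ \hline
$A_n/P_1$ $(n\ge2)$ & $\PP^{n-1}$ & $n$ & $\lambda_n$\\
$A_n/P_k$ $(2\le k\le (n+1)/2)$ & $\PP^{k-1}\times\PP^{n-k}$ & $k$ & $\lambda_1$; also $\lambda_n$ if $2k=n+1$\\ \hline
$B_n/P_1$ $(n=2,3)$ & $\QQ^{2n-3}$ & $2n-2$ & $\lambda_n$\\
$B_n/P_k$ $(2\le k\le 2n/3)$ & $\PP^{k-1}\times\QQ^{2n-2k-1}$ & $k$ & $\lambda_1$\\
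$B_n/P_{n-2}$ $(n\ge6)$ & $\PP^{n-3}\times\QQ^3$ & $4$ & $\lambda_n$\\
$B_n/P_{n-1}$ $(n\ge3)$ & $\PP^{n-2}\times\PP^1$ & $2$ & $\lambda_n$\\ \hline
$C_n/P_n$ $(n\ge3)$ & $\PP^{n-1}$ & $n$ & $\lambda_1$\\ \hline
$D_4/P_1$ & $Gr(2,4)$ & $4$ & $\lambda_4$\\
$D_n/P_k$ $(2\le k\le (2n-2)/3)$ & $\PP^{k-1}\times\QQ^{2n-2k-2}$ & $k$ & $\lambda_1$\\
$D_n/P_{n-3}$ $(n\ge7)$ & $\PP^{n-4}\times Gr(2,4)$ & $4$ & $\lambda_n$\\
$D_n/P_{n-2}$ $(n\ge4)$ & $\PP^{n-3}\times\PP^1\times\PP^1$ & $2$ & $\lambda_{n-1},\ \lambda_n$\\
$D_n/P_n$ $(n\ge4)$ & $Gr(2,n)$ & $n$ & $\lambda_1$\\ \hline
$E_n/P_2$ $(n=6,7,8)$ & $Gr(3,n)$ & $n$ & $\lambda_1$\\
$E_n/P_3$ $(n=6,7,8)$ & $\PP^1\times Gr(2,n-1)$ & $2$ & $\lambda_1$\\
$E_n/P_4$ $(n=6,7,8)$ & $\PP^1\times\PP^2\times\PP^{n-4}$ & $2$ & $\lambda_2$\\
$E_n/P_5$ $(n=7,8)$ & $\PP^{n-5}\times Gr(2,5)$ & $n-4$ & $\lambda_n$\\
$E_n/P_6$ $(n=7,8)$ & $\PP^{n-6}\times D_5/P_5$ & $n-5$ & $\lambda_n$\\
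$E_8/P_7$ & $\PP^1\times E_6/P_6$ & $2$ & $\lambda_8$\\ \hline
$F_4/P_1$ & $LG(3,6)$ & $6$ & $\lambda_4$\\
$F_4/P_2$ & $\PP^1\times\PP^2$ & $2$ & $\lambda_1$\\ \hline
$G_2/P_2$ & $\PP^1$ & $2$ & $\lambda_1$\\ \hline
\caption{If $X$ occurs in two rows, the weights of both rows are listed for it.}\label{tab}
\end{longtable}
\end{small}

Table \ref{tab} contains Tables 2 and 3 of \cite{FLL}, in view of the isomorphisms $G_2/P_1\cong B_3/P_1$, $B_n/P_n\cong D_{n+1}/P_{n+1}$ and $D_n/P_{n-1}\cong D_n/P_n$. On $Gr(k,2k)$ both tautological bundles occur. They are exchanged by an automorphism of $X$, and only one is listed in \cite{FLL}.

Part (3) also covers the varieties for which \cite{FLL} proves (2) but not (3). Among these, $B_n/P_{2n/3}$ and $D_n/P_{(2n-2)/3}$ were settled later in \cite{FLL2}, and the case of $G_2/P_2$ is announced in \cite{FLL} as work of Fang. We know of no earlier proof for $C_n/P_n$ or $F_4/P_1$.

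The difficulty lies in part (3). Its proof in \cite{FLL} uses the four classifications recalled above, a theorem on morphisms between Grassmannians \cite{OT}, a splitting criterion on planes \cite{DFG}, and separate Chern class computations for $\QQ^5$, $B_3/P_2$ and $D_n/P_{n-2}$. We use none of these. Our proof has three ingredients.

$(1)$ The Harder--Narasimhan filtration along lines factors the Chern polynomial of the bundle. Studying this factorisation goes back to \cite{EHS,Gu}, where the resulting equation is solved explicitly. We instead lift it to an integral domain on which the Weyl group acts, and use unique factorisation of polynomials. This gives $r$ formal Chern roots, permuted by the Weyl group of the Levi subgroup.

$(2)$ There is room for just one non-trivial orbit among these $r$ roots. That orbit determines the rank and the degree of the Harder--Narasimhan subbundle on the VMRT.

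$(3)$ This subbundle comes from a uniform bundle on one factor of the VMRT, to which the theorem applies by induction on the rank.

Section 2 constructs the Chern roots. Section 3 proves parts (1) and (2), along the known lines, and restricts the splitting type in rank $e+1$. Section 4 proves part (3).

\medskip
\noindent\textbf{Notations.} Let $G$ be a simply connected simple group of rank $n$, with Borel subgroup $B$, weight lattice $\Lambda$ and Weyl group $W$. The fundamental weights $\lambda_i$ are numbered as in Bourbaki. We identify nodes of the Dynkin diagram with simple roots, write $w_\alpha$ for the reflection in $\alpha$, and let $P_I$ be the parabolic subgroup with marked nodes $I$. The line bundle $L_\mu$ on $G/B$ has degree $\langle\mu,\alpha^\vee\rangle$ on the Schubert curve of $\alpha$. For $\lambda$ dominant, the direct image of $L_\lambda$ on $G/P_I$ is the irreducible homogeneous bundle of highest weight $\lambda$. On a generalised Grassmannian we denote it by $E_\lambda$. Irreducible homogeneous bundles are simple, that is, their endomorphisms are scalars \cite{Ra}. A bundle \emph{splits} if it is a direct sum of line bundles, and is \emph{unsplit} otherwise.

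Let $X=G/P_\beta$, and let $\omega$ be the fundamental weight of $\beta$, so that $\oh_X(1)=E_\omega$. The variety $\cM$ of lines on $X$ is smooth and connected \cite[Theorem 4.3]{LM}. Let
\[
X\xleftarrow{\ p\ }\cU\xrightarrow{\ q\ }\cM
\]
be the universal family. The map $p$ is $G$-equivariant, hence locally trivial. Its fibres $Y_x=p^{-1}(x)$ are copies of a smooth connected variety $Y$, the VMRT.

Suppose that $\beta$ is long, as it is throughout Table \ref{tab}, and let $N$ be the set of its neighbours. Then by \cite[Theorem 4.3]{LM},
\[
\cM=G/P_N,\qquad \cU=G/P_{N\cup\{\beta\}},\qquad Y=\prod_{\gamma\in N}Y_\gamma .
\]
Here $Y_\gamma$ is the generalised Grassmannian of the marked diagram $(\cD_\gamma,\gamma)$, where $\cD_\gamma$ is the component containing $\gamma$ of the diagram with $\beta$ removed.

The \emph{effective good divisibility} $\ed(Z)$ of a smooth projective variety $Z$ is the largest integer $d$ such that $ab\ne0$ for all non-zero effective classes $a\in H^{2i}(Z)$ and $b\in H^{2j}(Z)$ with $i+j\le d$ \cite{MOS2}.

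\section{Cohomology rings of flag varieties and Chern roots}

Put $\Lambda_\CC=\Lambda\otimes\CC$ and $A=\operatorname{Sym}\Lambda_\CC$. By Borel's theorem, the map $\mu\mapsto c_1(L_\mu)$ identifies $H^\bullet(G/B,\CC)$ with the quotient of $A$ by the ideal generated by the $W$-invariants of positive degree. A class pulled back from $G/P_I$ is fixed by $w_\alpha$ for every simple root $\alpha\notin I$; see \cite{BGG}. We regard Chern classes on $G/P_I$ as classes on $G/B$.

Fix $r\ge2$, and let $R$ be the quotient of $A$ by the ideal generated by the $W$-invariants of degrees $1,\dots,r-1$. The surjection $R\to H^\bullet(G/B,\CC)$ is $W$-equivariant. It is bijective in degrees less than $r$, and its kernel in degree $r$ consists of $W$-invariants.

\begin{lemma}\label{domain}
The ring $R$ is a domain if $r\le n$, if $G$ has type $B_n$ and $r\le 2n-2$, and if $G$ has type $F_4$ and $r\le6$.
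\end{lemma}

\begin{proof}
For the facts on Weyl groups used here, see \cite[\S2.12 and Chapter 3]{Hu}.

Let $G$ be classical. Then $R=\CC[x_1,\dots,x_m]/(f_1,\dots,f_k)$ with $f_j=\sum_i y_i^j$. In type $A$ we have $y_i=x_i$, $m=n+1$ and $k=r-1$. In the other types $y_i=x_i^2$, $m=n$ and $k=\lfloor (r-1)/2\rfloor$; the Pfaffian of $D_n$ is absent because $r\le n$. In all cases $m-k\ge2$. We apply Serre's criterion, as in \cite[Theorem 4.4]{KM}. At a non-zero common zero of the $f_j$, the $y_i$ take more than $k$ distinct non-zero values, since otherwise their multiplicities would be a non-zero solution of an invertible Vandermonde system. So the Jacobian matrix has rank $k$ there, again by Vandermonde. Thus $R$ is a complete intersection of dimension at least $2$ which is smooth away from the origin. It is therefore normal and, being graded with $R_0=\CC$, a domain.

Let $G$ be exceptional and let $\theta_2$ be the invariant quadratic form. Then $R$ is $A$, or the domain $R'=A/(\theta_2)$ with $n\ge4$, except in the cases $(E_6,r=6)$ and $(E_7,r=7)$. In these two cases $R=R'/(\theta)$, where $\theta\neq0$ is the basic invariant of degree $5$ or $6$ respectively. The ring $R'$ is factorial, since $\theta_2$ has rank at least $5$ \cite[Exercise II.6.5]{Ha}. The subgroup $W^+$ of rotations permutes the prime factors of $\theta$ up to scalars, and there are at most six of them. Since $W^+$ is a simple group of order greater than $6!$, it preserves each factor up to a scalar, and hence fixes it. So each factor lifts to a $W^+$-invariant of $A$ of degree at most $6$. This lift is $W$-invariant, because anti-invariants are divisible by the product of the positive roots. But the $W$-invariants of positive degree less than $\deg\theta$ vanish in $R'$. Hence $\theta$ is prime.
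\end{proof}

\begin{proposition}\label{roots}
Suppose that $\beta$ is long and that $R$ is a domain. Let $E$ be a bundle of rank $r$ on $X$, and let $0\to S\to p^*E\to Q\to0$ be an exact sequence of bundles in which $S$ and $Q$ have positive ranks $s$ and $t$. Assume that $S\otimes p^*\oh_X(-1)$ and $Q$ are pulled back from $\cM$. Then there are multisets $\Omega_S$ and $\Omega_Q$ of $s$ and $t$ elements of $\Lambda_\CC$ such that:
\begin{itemize}
\item[(a)] the sum of the elements of $\Omega_Q$ is $c_1(Q)$;
\item[(b)] $\Omega=\Omega_S\sqcup\Omega_Q$ is stable under $w_\alpha$ for every simple root $\alpha\ne\beta$;
\item[(c)] $\Omega_Q$ and the translate $\Omega_S-\omega$ are stable under $w_\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
If $F$ is a bundle of rank $m<r$ on $G/B$, its Chern polynomial $z^m-c_1(F)z^{m-1}+\cdots$ has a unique homogeneous lift $C_F\in R[z]$. By uniqueness, $C_{F\otimes L_\mu}(z)=C_F(z-\mu)$. For the same reason $C_Q(z)$ and $C_S(z+\omega)$ are fixed by $w_\beta$, as they come from $\cM=G/P_N$.

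The product $f=C_SC_Q$ lifts the Chern polynomial of $p^*E$, which comes from $G/P_\beta$. So for a simple root $\alpha\ne\beta$, the coefficients of $w_\alpha f-f$ lie in the kernel of $R\to H^\bullet(G/B,\CC)$. They have degree at most $r$, hence are $W$-invariant. Since $w_\alpha$ changes their sign, they vanish. Thus $w_\alpha f=f$.

Let $K$ be the fraction field of $R$. Averaging over $W$ gives an equivariant $\CC$-linear projection $\pi:K\to R_1=\Lambda_\CC$. To a monic irreducible polynomial $z^d-\tau z^{d-1}+\cdots$ in $K[z]$ we attach $d$ copies of $\pi(\tau)/d$. To any monic $g\in K[z]$ we attach the union $\Omega(g)$ of the multisets of its irreducible factors, counted with multiplicity. Unique factorisation in $K[z]$ gives
\[
\Omega(gh)=\Omega(g)\sqcup\Omega(h),\qquad \Omega(wg)=w\,\Omega(g),\qquad \Omega(g(z-\mu))=\Omega(g)+\mu
\]
for $w\in W$ and $\mu\in\Lambda_\CC$. The elements of $\Omega(C_Q)$ add up to $\pi(c_1(Q))=c_1(Q)$. So $\Omega_S=\Omega(C_S)$ and $\Omega_Q=\Omega(C_Q)$ have the required properties.
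\end{proof}

\section{Splitting of uniform bundles}

We start with two known lemmas and include their proofs. For the first, see \cite[Proposition 1.2]{AW}. The second is Tango's argument \cite{Ta}, in the form given to it in \cite{Pan,NO}.

\begin{lemma}\label{trivial}
A bundle $E$ on $X$ which is trivial on every line is trivial.
\end{lemma}

\begin{proof}
Take a Bott--Samelson resolution $Z_m\to G/B$ \cite[\S2.2]{BK}. It is the top of a tower $Z_m\to\dots\to Z_0=\mathrm{pt}$ of $\PP^1$-bundles with sections, and the sections embed each $Z_k$ in $Z_m$. The fibres of $Z_k\to Z_{k-1}$ map to points or lines of $X$. So the pull-back of $E$ to $Z_k$ descends to $Z_{k-1}$, and the section shows that it descends to the pull-back of $E$ to $Z_{k-1}$. By induction $E$ becomes trivial on $Z_m$. The map $f:Z_m\to X$ satisfies $f_*\oh_{Z_m}=\oh_X$, so $E=f_*f^*E$ is trivial.
\end{proof}

\begin{lemma}\label{tango}
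Let $0\to S\to\oh_Z^{\oplus r}\to Q\to0$ be an exact sequence of bundles on a smooth connected projective variety $Z$, where $S$ and $Q$ have ranks $s$ and $t$. The subbundle $S$ is constant if and only if $c_1(Q)=0$. If it is not constant, then $r\ge\ed(Z)+1$, and equality implies $c_s(S)\ne0$ and $c_t(Q)\ne0$.
\end{lemma}

\begin{proof}
The first claim holds because $\det Q$ is the pull-back of an ample bundle under the classifying map $Z\to Gr(s,r)$. Suppose that $c_1(Q)\ne0$. Let $i,j\ge1$ be the largest indices with $c_i(S^\vee)\ne0$ and $c_j(Q)\ne0$. These classes are effective, as $S^\vee$ and $Q$ are globally generated. Their product is zero, as $c(S)c(Q)=1$. Hence $\ed(Z)<i+j\le s+t=r$.
\end{proof}

Let $E$ be a uniform bundle of rank $r$ on $X$. We twist it so that the largest degree in its splitting type is $1$. Let $s$ be the multiplicity of this degree, and put $t=r-s$. By base change, $S=q^*q_*(p^*E(-1))\otimes p^*\oh_X(1)$ is a subbundle of $p^*E$. This gives the first step of the relative Harder--Narasimhan filtration:
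\begin{equation}\label{HN}
0\to S\to p^*E\to Q\to0 .
\end{equation}
On each fibre of $q$, the bundle $S$ is $\oh(1)^{\oplus s}$ and the summands of $Q$ have degree at most $0$. On each $Y_x$, the bundle $S$ is a subbundle of the trivial bundle $E_x\otimes\oh_{Y_x}$.

\begin{lemma}\label{descent}
Suppose that all uniform bundles on $X$ of rank less than $r$ split. If $S$ is constant on some $Y_x$, then $E$ splits.
\end{lemma}

\begin{proof}
If $t=0$, then $E(-1)$ is trivial by Lemma \ref{trivial}. Let $t>0$. The vanishing of $c_1(Q|_{Y_x})$ does not depend on $x$, so $S$ is constant on every fibre of $p$. Hence \eqref{HN} is the pull-back of a sequence $0\to E'\to E\to E''\to0$ on $X$. The bundles $E'$ and $E''$ are uniform of smaller rank, so they split. The extension is trivial because $H^1(X,\oh_X(k))=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(1)$]
If $r\le e$, then $S$ is constant on $Y_x$ by Lemma \ref{tango}. Apply Lemma \ref{descent} and induction on $r$.
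\end{proof}

We next compute $e$ for the varieties in Table \ref{tab}. On a rational homogeneous variety the effective classes are the non-negative combinations of Schubert classes, and they are closed under multiplication. So $\ed$ can be tested on Schubert classes. On a product these are external products, and therefore $e=\min_\gamma\ed(Y_\gamma)$. By \cite[Theorem 1.1]{HLL}, see also \cite{NO,MOS3},
\begin{gather*}
\ed(Gr(l,m))=m-1,\qquad \ed(\QQ^{2m-1})=\ed(LG(m,2m))=2m-1,\\
\ed(\QQ^{2m-2})=\ed(D_m/P_m)=2m-3\quad(m\ge4).
\end{gather*}
The only other factor in the table is $E_6/P_6$, for which the obvious bound $\ed\ge2$ is enough. In every row we find $e=r-1$.

Call $\gamma\in N$ \emph{critical} if $\ed(Y_\gamma)=r-1$. The table shows that a critical node is of one of three kinds:
\begin{itemize}
\item[(A)] $\cD_\gamma=A_{r-1}$ and $Y_\gamma=Gr(l,r)$, where $0<l<r$;
\item[(C)] $\cD_\gamma=C_m$ with $r=2m\in\{4,6\}$, and $Y_\gamma=LG(m,2m)$; this includes $\QQ^3=LG(2,4)$;
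\item[(Q)] $\cD_\gamma=B_m$ with $r=2m\ge6$, or $\cD_\gamma=D_m$ with $r=2m-2\ge6$, and $\gamma$ is the first node, so that $Y_\gamma$ is a quadric.
\end{itemize}
If $\gamma$ is of kind (A) or (C), call a fundamental weight \emph{standard} if its node lies in $\cD_\gamma$ and gives an $r$-dimensional representation of $\cD_\gamma$. In kind (C) there is one standard weight. In kind (A) they are the two ends of $\cD_\gamma$, and their bundles $E_\lambda$ are dual to each other up to a twist. The last column of Table \ref{tab} lists one standard weight for each critical node of kind (A) or (C).

\begin{proof}[Proof of Theorem \ref{main} $(2)$]
We have seen that $e+1=r$. For a standard weight $\lambda$, the bundle $E_\lambda$ has rank $r\ge2$. It is uniform because $G$ is transitive on $\cM$, and unsplit because it is simple.
\end{proof}

The assertion on the splitting type in the next proposition is \cite[Proposition 3.7]{FLL}, where it is credited to Occhetta. We prove it with the differential used in the Grauert--M\"ulich theorem \cite[II.2.1]{OSS}; see \cite{DGZ} for a recent use of this tool on $\PP^n$.

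\begin{proposition}\label{type}
Let $E$ be an unsplit uniform bundle of rank $e+1$ on $X$, twisted as above. On every $Y_x$, the classes $c_1(Q)$, $c_s(S)$ and $c_t(Q)$ are non-zero, and $t>0$. The splitting type of $E$ is $(1,\dots,1,0,\dots,0)$. In particular, $S\otimes p^*\oh_X(-1)$ and $Q$ are pulled back from $\cM$.
\end{proposition}

\begin{proof}
By Theorem \ref{main} (1) and Lemma \ref{descent}, $S$ is not constant on $Y_x$. So the first assertion follows from Lemma \ref{tango}.

Since $c_t(Q|_{Y_x})\ne0$, every section of $Q|_{Y_x}$ has a zero. So every vector of $E_x$ lies in some $S_u$, and the total space of $S|_{Y_x}$ maps onto $E_x$. By generic smoothness, this map has surjective differential at some point $(u,v)$. Let
\[
\sigma:T_{\cU/X}\otimes S\to Q
\]
be the differential of the classifying maps $Y_x\to Gr(s,E_x)$. The surjectivity just obtained says that $\sigma(T_uY_x\otimes v)=Q_u$.

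Let $\ell$ be the fibre of $q$ through $u$, viewed also as a line in $X$. Its normal bundle $\mathcal N$ in $X$ is globally generated and is contained in its normal bundle in projective space. So $\mathcal N$ is a sum of copies of $\oh$ and $\oh(1)$. The bundle $T_{\cU/X}|_\ell$ is the kernel of the evaluation map $H^0(\mathcal N)\otimes\oh_\ell\to\mathcal N$, hence a sum of copies of $\oh(-1)$. Thus $\sigma|_\ell$ maps a trivial bundle to $Q|_\ell$ and is surjective at $u$. So $Q|_\ell$ has no summand of negative degree, and is therefore trivial.
\end{proof}

\section{Unsplit uniform bundles of minimal rank}

In this section $X$ is a variety in Table \ref{tab}, and $E$ is an unsplit uniform bundle on $X$ of rank $r=e+1$, with its sequence \eqref{HN}.

\subsection{The orbit of Chern roots}

\begin{proposition}\label{degree}
There is a critical node $\gamma$ of kind \textup{(A)} or \textup{(C)} such that $\det Q$ has degree $1$ on the lines of $Y_\gamma$ and is trivial on the other factors of $Y$. In kind \textup{(A)} we have $\{s,t\}=\{l,r-l\}$, and in kind \textup{(C)} we have $s=t=m$.
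\end{proposition}

\begin{proof}
Every row of the table satisfies $r\le n$, except for $B_3/P_1$ and $F_4/P_1$. So Lemma \ref{domain} applies in all rows. By Proposition \ref{type} we may then use the multisets $\Omega=\Omega_S\sqcup\Omega_Q$ of Proposition \ref{roots}.

The degree of $\det Q$ on the lines of $Y_\gamma$ is $\langle c_1(Q),\gamma^\vee\rangle$. By Proposition \ref{type}, it is non-zero for some $\gamma\in N$. This node is critical, by Lemma \ref{tango} applied to $Y_\gamma$. Let $W_\gamma$ be the Weyl group of $\cD_\gamma$, let $V\subset\Lambda_\CC$ be the span of its roots, and let $\nu\mapsto\bar\nu$ be the orthogonal projection to $V$.

\smallskip
\emph{Step 1: $\Omega$ is a single $W_\gamma$-orbit.} By (a), some $\mu\in\Omega$ has $\bar\mu\ne0$. By (b), the orbit $W_\gamma\bar\mu$ has at most $r$ elements. We list such orbits in the usual coordinates $\varepsilon_j$.

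In type $A_{r-1}$, a vector with non-constant coordinates has more than $r$ permutations unless all its coordinates but one are equal. In types $B_m$, $C_m$ and $D_m$, a vector with $k\ge1$ non-zero coordinates has at least $2^k\binom mk$ images, or at least $2^{m-1}$ in type $D_m$ with $k=m$. These numbers are at least $2m$, which excludes type $D_m$, where $r=2m-2$ and $m\geq4$. In types $B_m$ and $C_m$, the orbit has $2m$ elements only if $k=1$, or if $k=m=2$ and the two coordinates agree up to sign. The last possibility for $C_2$ is the case $k=1$ for $B_2$. So for some $a\in\CC^*$ one of the following holds:
\begin{itemize}
\item[(i)] $\cD_\gamma=A_{r-1}$, $\gamma=\varepsilon_l-\varepsilon_{l+1}$ and $W_\gamma\bar\mu=\{a\varepsilon_1,\dots,a\varepsilon_r\}$, where $\sum\varepsilon_j=0$;
\item[(ii)] $\cD_\gamma=C_m$, $\gamma=2\varepsilon_m$ and $W_\gamma\bar\mu=\{\pm a\varepsilon_1,\dots,\pm a\varepsilon_m\}$;
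\item[(iii)] $\cD_\gamma=B_m$ with $m\ge2$, $\gamma=\varepsilon_1-\varepsilon_2$ and $W_\gamma\bar\mu=\{\pm a\varepsilon_1,\dots,\pm a\varepsilon_m\}$.
\end{itemize}
Each of these orbits has exactly $r$ elements. Hence $\Omega=W_\gamma\mu$, and $\Omega$ lies in a translate of $V$.

\smallskip
\emph{Step 2: the nodes outside $\cD_\gamma$.} Let $\alpha$ be a simple root outside $\cD_\gamma$, so that $\alpha\notin V$. If a $w_\alpha$-stable set lies in a translate of $V$, then each of its elements $\nu$ satisfies $\langle\nu,\alpha^\vee\rangle\alpha=\nu-w_\alpha\nu\in V$, so $\langle\nu,\alpha^\vee\rangle=0$. Taking $\alpha\in N\setminus\{\gamma\}$ and using (a) and (b), we find that $\det Q$ is trivial on $Y_\alpha$. Taking $\alpha=\beta$ and using (c), we find that
\begin{equation}\label{values}
\langle\nu,\beta^\vee\rangle=0\ \text{ for }\nu\in\Omega_Q,\qquad \langle\nu,\beta^\vee\rangle=1\ \text{ for }\nu\in\Omega_S .
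\end{equation}

\smallskip
\emph{Step 3: the node $\gamma$.} Let $\kappa$ be the restriction of $-\langle\,\cdot\,,\beta^\vee\rangle$ to $V$. Since $\beta$ is long, $\kappa(\gamma)=1$, and $\kappa$ vanishes on the other simple roots of $\cD_\gamma$. By \eqref{values}, $\kappa$ takes exactly two values on $W_\gamma\bar\mu$. They differ by $1$, and the projection $\bar\Omega_Q$ of $\Omega_Q$ is the set on which $\kappa$ exceeds its other value by $1$.

In case (iii) the values are $a$, $0$ and $-a$, so this case does not occur. In case (i), $\kappa(\varepsilon_i)-\kappa(\varepsilon_j)=1$ whenever $i\le l<j$. So $a=\pm1$, and $\bar\Omega_Q$ is $\{\varepsilon_1,\dots,\varepsilon_l\}$ or $\{-\varepsilon_{l+1},\dots,-\varepsilon_r\}$. In case (ii), $\kappa(\varepsilon_j)=1/2$ for all $j$. So $a=\pm1$ and $\bar\Omega_Q=\{\varepsilon_1,\dots,\varepsilon_m\}$. This gives the stated ranks. In each case the sum of the elements of $\bar\Omega_Q$ pairs to $1$ with $\gamma^\vee$, so $\langle c_1(Q),\gamma^\vee\rangle=1$ by (a).
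\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main} $(3)$]
We argue by induction on $r$, for all varieties of the table at once. Replacing $E$ by $E^\vee(1)$ exchanges $s$ and $t$, so we may assume that $s\le t$. Let $\gamma$ be as in Proposition \ref{degree}. Then $Y_\gamma$ is isomorphic to $Gr(s,r)$ or to $LG(s,2s)$.

Call a bundle on $Y_\gamma$ \emph{tautological} if it is the dual of the universal subbundle, or if $Y_\gamma=Gr(s,2s)$ and it is the universal quotient bundle. Such a bundle is the irreducible homogeneous bundle on $Y_\gamma$ of a standard weight. It has rank $s$ and splitting type $(1,0,\dots,0)$, it is simple, and its space of sections has dimension $r$.

Fix $x\in X$. By Proposition \ref{degree} and Lemma \ref{tango}, $S$ is constant along the factors of $Y_x$ other than $Y_\gamma$. So $S^\vee|_{Y_x}$ is the pull-back of a globally generated bundle $F$ on $Y_\gamma$. This bundle has degree $1$ on lines, hence is uniform of type $(1,0,\dots,0)$.

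We claim that $F$ is tautological. If $s=1$, this is clear, as $F=\oh(1)$. Let $s\ge2$. If $F$ were split, it would be $\oh(1)\oplus\oh^{\oplus(s-1)}$, whereas $c_s(F)\ne0$ by Proposition \ref{type}. So $F$ is unsplit. The variety $Y_\gamma$ is $A_{r-1}/P_s$, $B_2/P_1$ or $C_3/P_3$. It occurs in Table \ref{tab} with rank $s<r$, and the bundles listed for it are the tautological ones. By induction, $F$ is a twist of a tautological bundle $T$ or of $T^\vee$. Comparing splitting types leaves $F\cong T$, or $s=2$ and $F\cong T^\vee(1)\cong T$. This proves the claim.

For $s\ge2$ the two tautological bundles on $Gr(s,2s)$ have different second Chern classes. So the same tautological bundle occurs for all $x$. Let $\lambda$ be its standard weight, and let $\cT$ be the direct image of $L_\lambda$ on $\cU$. Then $p_*\cT=E_\lambda$, and $S^\vee|_{Y_x}\cong\cT|_{Y_x}$ is simple for every $x$. We now argue as in \cite[Lemma 4.1]{FLL}. By base change, $\mathcal L=p_*(\cT^\vee\otimes S^\vee)$ is a line bundle. The natural map $\cT\otimes p^*\mathcal L\to S^\vee$ is an isomorphism on each fibre of $p$, hence an isomorphism.

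Dualising \eqref{HN} and pushing forward gives a map
\[
E^\vee\longrightarrow p_*S^\vee\cong E_\lambda\otimes\mathcal L
\]
of bundles of rank $r$. At $x$ it is the map $E_x^\vee\to H^0(Y_x,S^\vee)$. A non-zero element of its kernel would be a nowhere vanishing section of $Q^\vee|_{Y_x}$, which is impossible because $c_t(Q|_{Y_x})\ne0$. Hence $E^\vee\cong E_\lambda\otimes\mathcal L$. Since $\lambda$ is standard, $E_\lambda$ is a bundle listed for $X$ or a twist of the dual of one.
\end{proof}

\begin{remark}
The proof of Proposition \ref{degree} also applies to $\QQ^{2n-1}=B_n/P_1$ with $n\ge4$ and $r=e+1=2n-2$, since Lemma \ref{domain} covers this case. Only the excluded case (iii) can then arise. So uniform bundles of rank $2n-2$ on these quadrics split, which recovers a theorem of \cite{FLL2}. In rank $2n-1$, Fang and Zhou \cite{FZ} have found uniform bundles on them that are not homogeneous. Thus, outside Table \ref{tab}, an unsplit uniform bundle of minimal rank need not be homogeneous.
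\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. 146 (2001), 209--217.

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973), no. 3, 1--26.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{DFG} R. Du, X. Fang and Y. Gao, \emph{Vector bundles on rational homogeneous spaces}, Ann. Mat. Pura Appl. 200 (2021), 2797--2827.

\bibitem{DGZ} R. Du, Y. Gao and D. Zhang, \emph{Ellia's conjecture on uniform vector bundles on projective space}, arXiv:2612.30087.

\bibitem{EHS} G. Elencwajg, A. Hirschowitz and M. Schneider, \emph{Les fibr\'es uniformes de rang au plus $n$ sur $\PP_n(\CC)$ sont ceux qu'on croit}, in: Vector bundles and differential equations (Nice, 1979), Birkh\"auser, 1980, 37--63.

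\bibitem{FLL} X. Fang, D. Li and Y. Li, \emph{Uniform bundles on generalised Grassmannians}, arXiv:2312.04852.

\bibitem{FLL2} X. Fang, D. Li and Y. Li, \emph{Uniform bundles on quadrics}, arXiv:2409.02365.

\bibitem{FZ} X. Fang and Y. Zhou, \emph{Uniform non-homogeneous bundles on quadrics}, arXiv:2608.25921.

\bibitem{Fr} K. Fritzsche, \emph{Linear-uniforme B\"undel auf Quadriken}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 10 (1983), 313--339.

\bibitem{Gu} M. Guyot, \emph{Caract\'erisation par l'uniformit\'e des fibr\'es universels sur la grassmannienne}, Math. Ann. 270 (1985), 47--62.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HLL} H. Hu, C. Li and Z. Liu, \emph{Effective good divisibility of rational homogeneous varieties}, arXiv:2212.03439.

\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

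\bibitem{KM} N. Kumar and I. Martino, \emph{Regular sequences of power sums and complete symmetric polynomials}, arXiv:1110.6813.

\bibitem{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem{MOS1} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{Uniform vector bundles on Fano manifolds and applications}, J. Reine Angew. Math. 664 (2012), 141--162.

\bibitem{MOS2} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{Splitting conjectures for uniform flag bundles}, arXiv:1711.10908.

\bibitem{MOS3} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{Maximal disjoint Schubert cycles in rational homogeneous varieties}, arXiv:2211.08216.

\bibitem{NO} A. Naldi and G. Occhetta, \emph{Morphisms between Grassmannians}, arXiv:2202.11411.

\bibitem{OT} G. Occhetta and E. Tondelli, \emph{Morphisms between Grassmannians, II}, arXiv:2308.15221.

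\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{Pan} X. Pan, \emph{Triviality and split of vector bundles on rationally connected varieties}, arXiv:1310.5774.

\bibitem{Ra} S. Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology 5 (1966), 159--177.

\bibitem{Sa} E. Sato, \emph{Uniform vector bundles on a projective space}, J. Math. Soc. Japan 28 (1976), 123--132.

\bibitem{Ta} H. Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$}, J. Math. Kyoto Univ. 14 (1974), 415--460.

\end{thebibliography}

\end{document}
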